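\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fS}{\mathsf{s}}
\newcommand{\fC}{\mathsf{c}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{\bf Periods, Block Determinants, and the Deligne--Raghuram Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

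\begin{abstract}
For a pure motive $M$ with coefficients in $E$ and a multilinear algebra structure,
Deligne and Raghuram gave a criterion for the ratio $c^+(M)/c^-(M)$ to be algebraic, and a field
containing it. We deduce their theorem, in full, from the fact that the matrices $UV$ and $VU$ have the
same characteristic polynomial. A separate trace computation shows that,
under the same hypothesis, the square of the ratio lies in $E$.
\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}

For several families of automorphic $L$-functions, the quotient of two consecutive critical values of the
completed $L$-function is known to be algebraic. Among them are:
\begin{itemize}
\item Rankin--Selberg products of two general linear groups of even degree over a totally real field, by
Harder and Raghuram \cite{HR};
\item standard $L$-functions of certain split even orthogonal groups, by Bhagwat and Raghuram; see \cite{CCDR} for a
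second proof and for further families.
\end{itemize}
When such an $L$-function belongs to a motive $M$, Deligne's conjecture \cite{De} turns the algebraicity of the
quotient into that of a ratio of periods $c^+(M)/c^-(M)$.

\smallskip

Yoshida \cite{Yo} computed this ratio for tensor products; see also \cite{BR}. Extending his method, Deligne and
Raghuram \cite[Thm.\,2.6.1]{DR} found a general criterion. Let $G$ be the group preserving a multilinear algebra
structure on $M$, and $Z$ the centralizer in $G$ of the Frobenius at infinity. If $Z^0$ has the same determinant
on the two eigenspaces $M^+$ and $M^-$ of the Frobenius, then the ratio is algebraic and lies in a specified
extension. Their proof, the only one known to us, rests on the openness of a double coset in a torsor under $G$.
To establish it they make $\Lie(G)$ into a system of realizations of weight $0$, and identify a step of its Hodge
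filtration with the Lie algebra of the stabilizer of the Hodge filtration of $M$. That system is supplied by a
functor $V\mapsto M^V$, constructed in \cite[Sect.\,2.5]{DR} by tannakian duality or by twisting and descent.

\smallskip

The purpose of this note is to prove the same theorem by a calculation with block matrices acting on $M$ itself.
In suitable bases of $M^\pm\otimes\C$, write an element of $G^0(\C)$ as
$g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$. Composing the comparison
isomorphism with $g$ multiplies $c^+$ by $\det(\alpha+\gamma)$ and $c^-$ by $\det(\beta+\delta)$. Since $UV$ and
$VU$ have the same eigenvalues, the hypothesis $\det\alpha=\det\delta$ spreads from $Z^0$ to all of $G^0$. Since
$\tanh x\to 1$, it then gives $\det(\alpha+\gamma)=\det(\beta+\delta)$. Taking for $g$ the element by which an
automorphism of $\C$ moves the comparison isomorphism proves the theorem.

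The saving is in what has to be set up. We need neither the functor $V\mapsto M^V$, nor a Hodge structure on
$\Lie(G)$, nor the double coset; about $\Lie(G)$ we use only that it is the sum of the two eigenspaces of an
involution. On the other hand, the double coset also yields the relations among more general monomials in periods
of \cite[Thm.\,2.7.2]{DR}, which we do not treat.

The functions $f^\pm$ below and their transformation law are taken from \cite{Yo} and \cite{DR}. Our two steps adapt
classical devices from the theory of spherical functions: the polar decomposition, as used in Gelfand's trick, and
passage to the leading term of a matrix coefficient along a one-parameter subgroup, as in the Cartan--Helgason
theorem \cite[Chap.\,IV--V]{He}. No result of that theory is invoked.

\smallskip

Sect.\,\ref{sec:main} recalls the definitions, states the criterion as Thm.\,\ref{thm:main}, and proves it in
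Sects.\,\ref{sec:identities} and \ref{sec:proof}. It closes with a complement, not needed for the theorem, which we
have not found in the literature: the square of $c^+(M)/c^-(M)$ lies in the coefficient field and is given by an
explicit formula (Prop.\,\ref{prop:square}). Sect.\,\ref{sec:examples} contains two examples.

\section{The main theorem on the ratio of periods}
\label{sec:main}

\subsection{Systems of realizations and their periods}

Following \cite[Sect.\,2.1]{DR}, a {\it Betti--de Rham system} $M$ of weight $w$ is given by two
finite-dimensional $\Q$-vector spaces, $M_{\rm B}$ with an involution $\sF$ (the Frobenius at infinity) and
$M_{\rm dR}$ with a finite decreasing filtration $\cF$, and by a comparison isomorphism
$\fC:M_{\rm B}\otimes\C\to M_{\rm dR}\otimes\C$. The map $\fC$ must carry $\sF\otimes{\rm conj}$ to
$1\otimes{\rm conj}$, and $\fC^{-1}(\cF\otimes\C)$ must be the Hodge filtration of a Hodge structure of weight
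$w$ on $M_{\rm B}$. Thus
$$
M_{\rm B}\otimes\C=\bigoplus_{p+q=w}M^{p,q},\qquad
\fC^{-1}(\cF^a\otimes\C)=\bigoplus_{p\ge a}M^{p,q},\qquad
\sF M^{p,q}=M^{q,p}.
$$
This decomposition is compatible with morphisms, tensor products and duals. We write $M^\pm\subset M_{\rm B}$ for
the eigenspaces of $\sF$.

\smallskip

Throughout, $M$ has coefficients in a number field $E$, and $M^{p,p}=0$ for all $p$. Put $R=E\otimes\C$, a product
of copies of $\C$. Determinants and traces are taken over $R$. Let $n=\lceil w/2\rceil$, and let $\pi$ be the
complexified projection of $M_{\rm dR}$ onto $M_{\rm dR}/\cF^n$. The kernel of $\pi\fC$ is $\bigoplus_{p>q}M^{p,q}$.
Fix $E$-bases of $M^+$, $M^-$ and $M_{\rm dR}/\cF^n$; these spaces have the same dimension $d$. For an $R$-linear
map $t:M_{\rm B}\otimes\C\to M_{\rm dR}\otimes\C$ put, in these bases,
$$
f^\pm(t)\ :=\ \det\bigl(\pi t:\ M^\pm\otimes\C\longrightarrow (M_{\rm dR}/\cF^n)\otimes\C\bigr).
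$$
The periods of $M$ are $c^\pm(M):=f^\pm(\fC)\in R^*$. Other bases change them by elements of $E^*$.

\subsection{Multilinear algebra structures and the criterion}

A {\it multilinear algebra structure} $\fS$ on $M$ is a collection of morphisms from the unit object $\Q(0)$ to
systems $M^{\otimes a}\otimes (M^\vee)^{\otimes b}$, and of subobjects of direct sums of such systems of one
weight. We suppose that $\fS$ includes the action of $E$. The algebraic group $G\subset\GL(M_{\rm B})$ which fixes
these tensors and stabilizes these subspaces then acts $E$-linearly, and it contains $\sF$. Let $Z$ be the
centralizer of $\sF$ in $G$, and for $z\in Z(\C)$ let $\chi^\pm(z)\in R^*$ be the determinant of $z$ on
$M^\pm\otimes\C$. Let $P_{\rm dR}\subset \GL(M_{\rm dR})$ be the group preserving $\cF$ and the de Rham
realization of $\fS$.

\smallskip

The isomorphisms from $M_{\rm B}$ to $M_{\rm dR}$ which match the two realizations of $\fS$ form a variety $T$ over
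$\Q$, with $T(\C)=\fC\,G(\C)$. The group $\Aut(\C)$ permutes the connected components of $T(\C)$. The number fields
$K_0,K_1\subset\C$ are the fields of definition of
$$
T_0:=\fC\,G^0(\C)\qquad\text{and}\qquad T_1:=P_{\rm dR}(\C)\,T_0\,Z(\C);
$$
that is, $\Aut(\C/K_i)$ is the stabilizer of $T_i$.

\begin{thm}[Deligne--Raghuram]
\label{thm:main}
Let $M$ and $\fS$ be as above.
\begin{enumerate}
\item[(i)] If $\chi^+=\chi^-$ on $Z^0$, then $c^+(M)/c^-(M)\in(E\otimes K_0)^*$.
\item[(ii)] If $\chi^+=\chi^-$ on $Z$, then $c^+(M)/c^-(M)\in(E\otimes K_1)^*$. If in addition $G$ is connected,
then $c^+(M)/c^-(M)\in E^*$.
\end{enumerate}
\end{thm}

\subsection{Two determinant identities}
\label{sec:identities}

The $R$-module $M^{p,q}\simeq{\rm Gr}^p_\cF(M_{\rm dR})\otimes\C$ is free. Choose an $R$-basis $u_1,\dots,u_d$ of
$\bigoplus_{p<q}M^{p,q}$ with $u_j$ of type $(p_j,q_j)$. The $\sF u_j$ form a basis of the kernel of $\pi\fC$. So
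the vectors
$$
e_j^\pm\ :=\ u_j\pm\sF u_j
$$
form bases of $M^\pm\otimes\C$, and $\pi\fC$ sends both to one and the same basis of
$(M_{\rm dR}/\cF^n)\otimes\C$. If $g\in G(\C)$ has the matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ in the basis $(e^+,e^-)$, it
follows that
\begin{equation}
\label{eqn:columns}
f^+(\fC g)=\det(\alpha+\gamma)\,c^+(M),\qquad f^-(\fC g)=\det(\beta+\delta)\,c^-(M).
\end{equation}
For the rest of Sect.\,\ref{sec:main} we assume that $\chi^+=\chi^-$ on $Z^0$.

\begin{lem}
\label{lem:diagonal}
For every $g\in G^0(\C)$ one has $\det\alpha=\det\delta$.
\end{lem}

\begin{proof}
Both sides are holomorphic on the connected manifold $G^0(\C)$, so we may take $g$ close to $1$. Conjugation by
$\sF$ splits $\fg=\Lie G(\C)$ into its block diagonal part $\fz=\Lie Z(\C)$ and its block off-diagonal part $\fm$.
By the inverse function theorem, $g=e^Xz$ with $z=\diag(z^+,z^-)\in Z^0(\C)$ and
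$X=\left(\begin{smallmatrix}0&U\\ V&0\end{smallmatrix}\right)\in\fm$. Odd powers of $X$ are off-diagonal and
$X^2=\diag(UV,VU)$, so
$$
\alpha=\varphi(UV)\,z^+,\qquad \delta=\varphi(VU)\,z^-,\qquad\text{where }\ \varphi(y)=\sum_{k\ge0}\frac{y^k}{(2k)!}.
$$
In each factor $\C$ of $R$, the matrices $UV$ and $VU$ have the same characteristic polynomial. Hence
$\det\varphi(UV)=\det\varphi(VU)$, while $\det z^+=\det z^-$ by assumption.
\end{proof}

\begin{lem}
\label{lem:columns}
For every $g\in G^0(\C)$ one has $\det(\alpha+\gamma)=\det(\beta+\delta)$.
\end{lem}

\begin{proof}
Let $H$ act on $M^{p,q}$ by $q-p$. The tensors in $\fS$ have type $(0,0)$, and the subobjects in $\fS$ are sums of
their Hodge components. So the one-parameter group $e^{xH}$, $x\in\R$, lies in $G(\C)$, hence in $G^0(\C)$.
As $He_j^\pm=(q_j-p_j)e_j^\mp$, we have
$$
e^{xH}=\begin{pmatrix}\cosh xL&\sinh xL\\ \sinh xL&\cosh xL\end{pmatrix},\qquad L=\diag(q_j-p_j).
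$$
Apply Lem.\,\ref{lem:diagonal} to $e^{xH}g$ and divide by $\det(\cosh xL)$:
$$
\det\bigl(\alpha+\tanh(xL)\,\gamma\bigr)\ =\ \det\bigl(\tanh(xL)\,\beta+\delta\bigr).
$$
Every $q_j-p_j$ is positive, so $\tanh(xL)$ tends to the identity as $x\to+\infty$.
\end{proof}

\subsection{Proof of Thm.\,\ref{thm:main}}
\label{sec:proof}

Put $r=c^+(M)/c^-(M)$. Let $K$ be $K_0$ in case (i) and $K_1$ in case (ii), and let $\sigma\in\Aut(\C/K)$, acting on
$R$ through the factor $\C$. By the definition of $K$,
$$
\sigma(\fC)=b\,\fC\,g\,z\qquad\text{with } b\in P_{\rm dR}(\C),\quad g\in G^0(\C),\quad z\in Z(\C),
$$
and in case (i) we can take $b=1$ and $z=1$. In both cases, therefore, $\chi^+(z)=\chi^-(z)$. Let $\bar b$ be the
automorphism of $(M_{\rm dR}/\cF^n)\otimes\C$ induced by $b$. Since $f^\pm$ is computed in rational bases,
$$
\sigma(c^\pm(M))\ =\ f^\pm(\sigma(\fC))\ =\ \det(\bar b)\,\chi^\pm(z)\,f^\pm(\fC g).
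$$
By \eqref{eqn:columns} and Lem.\,\ref{lem:columns}, $\sigma$ multiplies $c^+(M)$ and $c^-(M)$ by the same unit of $R$.
Thus $r$ and $r^{-1}$ are fixed by $\Aut(\C/K)$, which means that they lie in $E\otimes K$. If $G$ is connected,
then $T_0=T_1=T(\C)$ and $K=\Q$. \qed

\begin{remark}
\label{rem:any-group}
The two lemmas use only that $G$ is an algebraic subgroup of $\GL_E(M_{\rm B})$ whose complex points include $\sF$
and the $e^{xH}$. For any such group with $\chi^+=\chi^-$ on $Z^0$, the ratio $r$ is fixed by every $\sigma$ for which
$\fC^{-1}\sigma(\fC)\in G^0(\C)$. There is no need to exhibit a structure $\fS$ that defines $G$.
\end{remark}

\subsection{The square of the ratio}

Let $\fm^\times$ be the set of invertible operators in $\fm$. It is Zariski open in a vector space defined over
$\Q$, and it contains $H$. Hence it is connected and has rational points. For $X\in\fm^\times$, with blocks
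$U:M^-\otimes\C\to M^+\otimes\C$ and $V:M^+\otimes\C\to M^-\otimes\C$, put
$$
\kappa(X)\ :=\ \det V/\det U,
$$
the determinants being now computed in the fixed $E$-bases of $M^\pm$.

\begin{prop}
\label{prop:square}
If $\chi^+=\chi^-$ on $Z^0$, then $(c^+(M)/c^-(M))^2=\kappa(X)$ for every $X\in\fm^\times$. In particular,
$(c^+(M)/c^-(M))^2\in E^*$.
\end{prop}

\begin{proof}
As in the proof of \cite[Thm.\,3.4.2]{DR}, we view $r$ as the determinant of a map between the two eigenspaces.
Define $J$ by $Je_j^+=e_j^-$. Then $\pi\fC J=\pi\fC$ on $M^+\otimes\C$, so $\det J=r$ in the fixed $E$-bases. If $L$
acts on $M^+\otimes\C$ through the basis $e^+$, the blocks of $H$ are $V=JL$ and $U=LJ^{-1}$. Hence $\kappa(H)=r^2$.
As $\kappa(X)\in E^*$ for rational $X$, it remains to see that $\kappa$ is constant.

The logarithmic derivative of $\kappa$ at $X$ in the direction $Y\in\fm$ is $\tr(\sF X^{-1}Y)$, and $X^{-1}$ is a
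polynomial in $X$. So it suffices to show that
$$
\tr(\sF X^kY)=0\qquad\text{for all }k\ge0\text{ and all }Y\in\fg.
$$
For $k=0$ this is clear on $\fm$, and on $\fz$ it is the derivative of the equation $\chi^+=\chi^-$. Since
$X\sF=-\sF X$, we have $2\tr(\sF X^{k+1}Y)=\tr(\sF X^k[X,Y])$, which gives the induction step.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Tensor products}

Let $M=M'\otimes_EM''$ have no Hodge component of type $(p,p)$, and suppose that
$\dim_EM'^+=\dim_EM'^-=d'$ and $\dim_EM''^+=\dim_EM''^-=d''$. In Remark \ref{rem:any-group}, take for $G$ the image
of $\GL_E(M'_{\rm B})\times\GL_E(M''_{\rm B})$. This group is connected. Its complex points include $\sF$, $e^{xH}$
and all the $\fC^{-1}\sigma(\fC)$, since each is a tensor product of two operators. The group $Z^0(\C)$ consists of the
$z'\otimes z''$ with $z'$ and $z''$ block diagonal, and
$$
\chi^+(z'\otimes z'')\ =\ (\det z')^{d''}(\det z'')^{d'}\ =\ \chi^-(z'\otimes z'').
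$$
Hence $c^+(M)/c^-(M)\in E^*$. This is Yoshida's relation \cite[Cor.\,1 to Prop.\,12]{Yo}.

\subsection{Elliptic curves with complex multiplication}

Take $E=\Q$, and let $M$ be the $H^1$ of an elliptic curve over $\Q$ which acquires complex multiplication by
$k=\Q(\sqrt{-D})$ over $\overline\Q$. Let $\fS$ be the subobject of $M\otimes M^\vee$ with Betti realization $k$.
Then $G$ is the normalizer of the torus $k^*$, its Lie algebra is $k$, and $\sF$ acts on $k$ by complex conjugation.
The group $Z^0$ consists of the scalars, so the hypothesis of (i) holds. That of (ii) fails, because
$\chi^\pm(\sF)=\pm1$. For $X=\sqrt{-D}\in\fm^\times$ the blocks $U$ and $V$ are rational numbers with $UV=-D$, and
Prop.\,\ref{prop:square} gives $r^2=-D/U^2$. We recover the classical relation
$$
c^+(M)/c^-(M)\ \in\ \sqrt{-D}\cdot\Q^*.
$$
Thus the square in Prop.\,\ref{prop:square} cannot be omitted.

\begin{thebibliography}{9}

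\bibitem{BR}
C.~Bhagwat and A.~Raghuram,
{\it Ratios of periods for tensor product motives},
Math. Res. Lett. {\bf 20} (2013), no.~4, 615--628.

\bibitem{CCDR}
G.~Castellano, S.-Y.~Chen, N.~Darshan, and A.~Raghuram,
{\it Betti--Whittaker periods under duality: variations and applications},
arXiv:2607.17617.

\bibitem{De}
P.~Deligne,
{\it Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales},
Proc. Sympos. Pure Math. {\bf 33}, Part 2, Amer. Math. Soc., 1979, 313--346.

\bibitem{DR}
P.~Deligne and A.~Raghuram,
{\it Motives, periods, and functoriality},
Tunisian J. Math. {\bf 7} (2025), no.~1, 131--165.
Statements are numbered as in arXiv:2403.03342.

\bibitem{HR}
G.~Harder and A.~Raghuram,
{\it Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions},
Ann. of Math. Stud. {\bf 203}, Princeton Univ. Press, 2020.

\bibitem{He}
S.~Helgason,
{\it Groups and geometric analysis},
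Academic Press, 1984.

\bibitem{Yo}
H.~Yoshida,
{\it Motives and Siegel modular forms},
Amer. J. Math. {\bf 123} (2001), no.~6, 1171--1197.

\end{thebibliography}

\end{document}
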